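\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\ava}{{\rm ava}}
\newcommand{\adi}{{\rm adi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\title{Complete Arboreal Colorings and Feedback Vertex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{a-vertex arboricity} of a graph is the maximum number of parts in a partition of its vertices into induced forests, any two of which together span a cycle. Felsner, Hochst\"attler, Knauer and Steiner proved that the size of a minimum feedback vertex set of a simple graph is bounded by a function of this parameter. We give a short proof of their theorem that needs neither Ramsey's theorem nor the K\"uhn--Osthus theorem on induced subdivisions. It also replaces their multiply exponential bound by a polynomial one.
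\end{abstract}

\section{Introduction}
Graphs in this note are finite, non-empty and without loops. They are \emph{simple} if they have no parallel edges; otherwise, two parallel edges count as a cycle of length $2$. A vertex set is \emph{acyclic} if it induces a forest. Two vertex-disjoint subgraphs are \emph{anticomplete} if no edge of the graph has an end in each of them. We write $[m]$ for $\{1,\ldots,m\}$.

A \emph{complete arboreal coloring} of a graph $G$ is a partition of $V(G)$ into acyclic sets, no two of which have an acyclic union. The maximum number of parts in such a partition is the \emph{a-vertex arboricity} $\ava(G)$. Felsner, Hochst\"attler, Knauer and Steiner~\cite{FHKS} introduced it as a counterpart of the achromatic number~\cite{HHP}. They compared it with $\tau(G)$, the minimum size of a \emph{feedback vertex set}, that is, of a vertex set meeting all cycles. One always has $\ava(G)\le\tau(G)+1$. The main theorem of~\cite{FHKS} is a converse: there is a function $f$ with $\tau(G)\le f(\ava(G))$ for all simple graphs $G$.

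The proof in~\cite{FHKS}, which is the only one we know of, first bounds the degeneracy of $G$ by means of a deep theorem of K\"uhn and Osthus~\cite{KO}. It then takes many disjoint cycles, provided by the Erd\H{o}s--P\'osa theorem~\cite{EP}, and makes them pairwise adjacent with Ramsey's theorem. Long cycles are excluded by a second application of Ramsey's theorem, and short ones by an edge count that relies on the degeneracy. The resulting $f$ is multiply exponential, and the authors ask for better bounds.

Here we keep only the Erd\H{o}s--P\'osa theorem, prove everything else from the definitions, and obtain $f(k)=O(k^5\log k)$ (Theorem~\ref{main}). The idea is to mark three vertices on each cycle, which gives three ways of opening all cycles into paths. An edge between two cycles has only two ends, so it survives at least one of the three openings. It therefore suffices to separate adjacent paths, and a complete arboreal coloring does this directly. All cycles are treated alike, whatever their length.

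Several ingredients come from~\cite{FHKS}: merging color classes as in Observation~\ref{merge}, contracting induced paths obtained from cycles, and the coloring of anticomplete cycles in Lemma~\ref{cycles}. Combining several colorings into their product is folklore. What is new is the use of three simultaneous openings, together with Lemma~\ref{trees}, in place of both Ramsey arguments and the degeneracy bound.

\paragraph{Structure of the paper:}
Section~\ref{sec:first} records one observation and two lemmas that follow from it. The theorem is proved in Section~\ref{sec:main}, with two consequences in Subsection~\ref{sec:cons}. In Section~\ref{sec:disc} we comment on the hypotheses and on the growth of $f$.

\section{First observations}\label{sec:first}
Throughout this section, $G$ is a graph and $k:=\ava(G)$. The definition of $\ava$ enters our argument only through the following fact.

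\begin{observation}\label{merge}
Let $A_1,\ldots,A_m$ be pairwise disjoint acyclic sets in $G$. Then $V(G)$ has a partition into at most $k$ acyclic sets such that each $A_i$ is contained in one part.
\end{observation}
\begin{proof}
Start with the sets $A_i$ and a singleton for each remaining vertex. As long as two parts have an acyclic union, merge them. The final partition is a complete arboreal coloring, so it has at most $k$ parts.
\end{proof}

We apply this once to trees and once to cycles.

\begin{lemma}\label{trees}
Any family of pairwise vertex-disjoint induced trees in $G$ can be labeled with at most $2k$ labels so that distinct trees with the same label are anticomplete.
\end{lemma}
\begin{proof}
By Observation~\ref{merge}, we can partition $G$ into at most $k$ induced forests, with each of the given trees contained in one of them. In each forest, contract every given tree it contains to a vertex. The result is again a forest, so it has a proper $2$-coloring. Label each tree with the forest containing it and the color of its contracted vertex. Two trees in the same forest that are joined by an edge of $G$ become adjacent vertices, and hence get different labels.
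\end{proof}

\begin{lemma}\label{cycles}
Any family of pairwise anticomplete induced cycles in $G$ has fewer than $\binom{k+1}{2}$ members.
\end{lemma}
\begin{proof}
Suppose that there are such cycles $C_{ab}$ for $1\le a<b\le k+1$. Form sets $A_1,\ldots,A_{k+1}$ by putting one vertex of each $C_{ab}$ into $A_a$ and its other vertices into $A_b$. Every $A_a$ induces a disjoint union of paths, so it is acyclic. By Observation~\ref{merge} and the pigeonhole principle, two sets $A_a,A_b$ with $a<b$ lie in a common acyclic set. This is impossible, since $A_a\cup A_b$ contains $V(C_{ab})$.
\end{proof}

\section{A Polynomial Bound for Feedback Vertex Sets}\label{sec:main}
Let $\nu(G)$ be the maximum number of pairwise vertex-disjoint cycles in $G$. We prove the theorem of~\cite{FHKS} in the following quantitative form.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that every simple graph $G$ with $\ava(G)=k$ satisfies
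$$\nu(G)<8k^5\qquad\text{and}\qquad \tau(G)\le f(k):=\left\lceil 8c\,k^5\log(8k^5)\right\rceil.$$
\end{theorem}

The constant is the one from the Erd\H{o}s--P\'osa theorem, which is the only result we use without proof.

\begin{theorem}[\cite{EP}]\label{ep}
There is a constant $c>0$ such that, for every integer $m\ge2$, every graph $G$ with $\nu(G)<m$ satisfies $\tau(G)\le c\,m\log m$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C_1,\ldots,C_n$ be vertex-disjoint cycles, where $n=\nu(G)$. Replacing each $C_i$ by a shortest cycle in $G[V(C_i)]$, we may assume that they are induced. Since $G$ is simple, we can choose three distinct vertices $x_i^1,x_i^2,x_i^3$ on each $C_i$.

For each $t\in[3]$, the graphs $C_1-x_1^t,\ldots,C_n-x_n^t$ are disjoint induced paths. Label them as in Lemma~\ref{trees}, and let $\ell_t(i)\in[2k]$ be the label of $C_i-x_i^t$. Call $(\ell_1(i),\ell_2(i),\ell_3(i))$ the \emph{type} of $C_i$.

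\paragraph{Claim: Distinct cycles of the same type are anticomplete.}
Let $uv$ be an edge with $u\in V(C_i)$, $v\in V(C_j)$ and $i\ne j$. We have $u=x_i^t$ for at most one $t$, and $v=x_j^t$ for at most one $t$. So for some $t\in[3]$ neither equality holds. For this $t$, the edge $uv$ joins $C_i-x_i^t$ to $C_j-x_j^t$, and therefore $\ell_t(i)\ne\ell_t(j)$. This proves the claim.

\medskip
There are $(2k)^3$ possible types. By the claim and Lemma~\ref{cycles}, fewer than $\binom{k+1}{2}\le k^2$ of the cycles have any given type. Hence $n<8k^5$, and Theorem~\ref{ep} with $m=8k^5$ gives the bound on $\tau(G)$.
\end{proof}

\subsection{Degeneracy and orientations}\label{sec:cons}
Two further bounds from~\cite{FHKS} now become polynomial. The first concerns the degeneracy, which was a tool there and is a consequence here. The second concerns the \emph{adichromatic number} $\adi(D)$ of a digraph $D$, which is defined like $\ava$ with directed cycles in place of cycles.

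\begin{corollary}
Let $G$ be a simple graph with $\ava(G)=k$, and let $f$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item The degeneracy of $G$ is at most $f(k)+1$.
\item Every orientation $D$ of $G$ satisfies $\adi(D)<16k^5$.
\end{enumerate}
\end{corollary}
\begin{proof}
Forests are $1$-degenerate, and adding a vertex increases the degeneracy by at most one. Thus $G$ is $(\tau(G)+1)$-degenerate, which gives the first part. For the second, pair up the classes of a complete coloring of $D$ with $\adi(D)$ colors, leaving at most one class unpaired. Each pair spans a cycle of $G$, and these cycles are disjoint. Hence $\adi(D)\le2\nu(G)+1<16k^5$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Simple graphs and the Erd\H{o}s--P\'osa theorem}
The essential use of simplicity in our proof is the choice of three vertices on every cycle. Two would not suffice, because the edge $x_i^1x_j^2$ is destroyed by both openings. This matches an example from~\cite{FHKS}: doubling all edges of $K_{n,n}$ gives a graph with $\ava=2$ and $\nu=\tau=n$. Since Theorem~\ref{ep} also holds for graphs with parallel edges, the example shows that the content of Theorem~\ref{main} beyond Erd\H{o}s--P\'osa is the bound on $\nu$. Our proof of that bound uses no outside result.

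On the other hand, some form of Theorem~\ref{ep} cannot be avoided. As noted in~\cite{FHKS}, pairing color classes gives $\ava(G)\le2\nu(G)+1$. So any bound on $\tau$ in terms of $\ava$ implies the qualitative Erd\H{o}s--P\'osa theorem for simple graphs.

\subsection{The growth of $f$}
For $k\ge 2$, the disjoint union of $\binom{k}{2}$ triangles has a-vertex arboricity $k$ and needs $\binom{k}{2}$ vertices to meet all cycles~\cite{FHKS}. The best possible function $f$ therefore lies between $\Omega(k^2)$ and $O(k^5\log k)$. We do not know whether a quadratic bound holds for all simple graphs.

\end{document}
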